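\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\odd}{\mathrm{odd}}

\begin{document}

\title[The $XYZ$ reduction of $G$-strands]{The $XYZ$ reduction of $G$-strands is integrable exactly on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the $s$-independent reduction of the $G$-strand equations on a symmetric space $G/K$. For $SO(4)/SO(3)$ this is the nine dimensional integrable $XYZ$ system of Arnaudon, Holm and Ivanov. The reduction always has a Lax pair. We prove that, for irreducible $G/K$ of compact type, it is integrable if and only if $G/K$ has constant curvature. On every sphere we give a complete set of integrals, a Poisson structure and the general solution in hyperelliptic theta functions. On every other space there is an open set of solutions whose monodromy in complex time has a semisimple group in its Zariski closure, and both meromorphic integrability and solution by quadratures fail. In particular, Nahm's equations in the gauge $T_0=0$ are not integrable for any compact simple Lie algebra other than $\mathfrak{su}(2)$.
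\end{abstract}

\maketitle

\section{Introduction}

We determine the symmetric spaces on which a finite dimensional reduction of the $G$-strand equations is integrable. $G$-strands are field theories in two variables $(t,s)$ with a Lagrangian invariant under a Lie group \cite{HIP}. Given a symmetric space $G/K$ with Cartan decomposition $\fg=\fk\oplus\fp$, Arnaudon, Holm and Ivanov \cite{AHI} derived the $G$-strand system
\begin{align*}
X_t=[Z,Y],\qquad Y_t=Z_s+[X,Z],\qquad Z_t=Y_s+[X,Y],
\end{align*}
for $X\in\fk$ and $Y,Z\in\fp$, together with its Lax pair. Fields that do not depend on $s$ obey the \emph{$XYZ$ system}
\begin{align}\label{XYZ}
\dot X=[Z,Y],\qquad \dot Y=[X,Z],\qquad \dot Z=[X,Y].
\end{align}
In \cite{AHI} the case $SO(4)/SO(3)$ of \eqref{XYZ} is presented as a completely integrable system on $\R^9$, and its further study is proposed.

Much is known about \eqref{XYZ} \emph{modulo the action of $K$}. In a moving frame it becomes one of the tops attached to symmetric pairs by Reyman \cite{Re}, which are solved by factorisation in a loop group \cite{RS}. When $G/K$ is a compact Lie group, \eqref{XYZ} is the Nahm--Schmid system \cite{BRR}, a real form of Nahm's equations in the gauge $T_0=0$. Modulo conjugation, Nahm's equations linearise on a Jacobian \cite{Hi}, and they are solved in theta functions up to a time dependent gauge transformation \cite{ES,BE}.

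That gauge transformation satisfies a further linear equation, which is left unsolved in general in \cite{BE}; the same difficulty is met in \cite{BCQ}. For $\mathfrak{su}(2)$, which is the nine dimensional case, the full system reduces to the Euler top (see \cite{BRR}, where this is credited to Matsoukas). Steeb and Louw \cite{SL} found special cases of Nahm's equations that fail the Painlev\'e test, but branching alone does not exclude integrability. We know of no earlier work deciding whether \eqref{XYZ} is integrable on its own phase space, the setting of \cite{AHI}, for general $G/K$.

We show that the example of \cite{AHI} extends to every sphere and to no other irreducible compact symmetric space. On spheres, a conserved symmetric matrix fixes the missing frame. On all other spaces, the equation for the frame has a non-solvable differential Galois group. To prove this we perturb an elliptic solution, in the manner of Ziglin \cite{Zi} and of Morales-Ruiz, Ramis and Sim\'o \cite{MRS}. The proof does not use the classification of symmetric spaces.

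{\bf Plan of the work.} Section \ref{sec-eq} states the theorems and shows that monodromy acts through the group $K_\C$. Section \ref{sec-sphere} integrates the system on spheres. Section \ref{sec-non} treats the remaining spaces and ends with the example of Nahm's equations.

\section{The $XYZ$ equations}\label{sec-eq}

Throughout, $G/K$ is irreducible of compact type. Thus $\fg$ is compact semisimple, and its only ideals stable under the Cartan involution are $0$ and $\fg$. Then $\fk=[\fp,\fp]$, and $\fk$ acts faithfully on $\fp$. We identify $\fg_\C$ with $\ad\fg_\C$, write $\langle\cdot,\cdot\rangle$ for the Killing form, and let $K_\C\subset GL(\fg_\C)$ be the connected algebraic group with Lie algebra $\fk_\C$.

In the variables $A=Y+Z$ and $B=Y-Z$, the system \eqref{XYZ} reads
\begin{align}\label{XAB}
\dot X=\tfrac12[A,B],\qquad \dot A=[X,A],\qquad \dot B=-[X,B].
\end{align}
We write $z=(X,A,B)$ for a point of the phase space $V=\fk\oplus\fp\oplus\fp$ or of $V_\C$. The group $K_\C$ acts on all three components and maps solutions to solutions.

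\subsection{The classification theorem}

A vector field on a complex manifold of dimension $d$ is \emph{meromorphically integrable} \cite{Bo,AZ} if it is one of $r$ commuting, generically independent meromorphic vector fields that have $d-r$ functionally independent meromorphic first integrals in common. This includes Liouville integrability for any meromorphic Poisson structure. Integrability by real analytic fields and integrals on $V$ implies meromorphic integrability near $0\in V_\C$.

Let $\mathcal M(\mathcal D)$ be the field of meromorphic functions on a domain $\mathcal D\subset\C$. A solution is \emph{expressible by quadratures} if its components lie in a field of germs obtained from $\mathcal M(\C)$ by adjoining finitely many algebraic elements, primitives and exponentials of primitives. The base field $\mathcal M(\C)$ contains all quotients of theta functions whose arguments are linear in $t$.

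\begin{theorem}[Classification]\label{main}
For the $XYZ$ system on an irreducible symmetric space of compact type, the following are equivalent.
\begin{enumerate}[\rm(a)]
\item $G/K$ has constant curvature, that is, $(\fg,\fk)\cong(\mathfrak{so}(n+1),\mathfrak{so}(n))$ with $n\ge2$.
\item The system is Liouville integrable, with polynomial integrals, for a rational Poisson structure on $V$.
\item The system is meromorphically integrable in some ball about $0\in V_\C$.
\item Every solution is single-valued in complex time.
\item For a dense set of initial data in $V$, the solution is expressible by quadratures.
\end{enumerate}
\end{theorem}

\subsection{Monodromy of the solutions}

Let $z(t)$ be the solution with $z(0)=z$, and define a frame $k(t)\in K_\C$ by
\begin{align}\label{frame}
\dot k=kX,\qquad k(0)=1.
\end{align}
Suppose that $z(t)$ continues analytically along a loop $\gamma\subset\C$ based at $0$. Denote by $\Phi_\gamma(z)$ and $k_\gamma(z)$ the final values of $z(t)$ and $k(t)$. For fixed $\gamma$, both are holomorphic on an open set of initial data.

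\begin{lemma}\label{mono}
We have $\Phi_\gamma(z)=k_\gamma(z)^{-1}z$.
\end{lemma}

\begin{proof}
We use the factorisation argument of \cite{RS}. Put
\begin{align}\label{Lax}
L=X+\tfrac12(\lambda A-\lambda^{-1}B),\qquad M_+=X+\lambda A,\qquad M_-=-X+\lambda^{-1}B .
\end{align}
Then $\dot L=[L,M_\pm]$ and $M_+-M_-=2L$. Solve $\dot g_\pm=g_\pm M_\pm$ along $\gamma$, with $g_\pm(0)=1$. Differentiation gives first $g_\pm Lg_\pm^{-1}=L(0)$ and then $g_+g_-^{-1}=\exp(2tL(0))$. Hence $g_+=g_-$ at the end of the loop.

Now $g_+$ is entire in $\lambda$ and $g_-$ is entire in $\lambda^{-1}$, so their common value does not depend on $\lambda$. Setting $\lambda=0$ shows that it is $k_\gamma(z)$. The lemma follows from $g_+Lg_+^{-1}=L(0)$.
\end{proof}

Let $\mathcal D_z\subset\C$ be the domain of all times reached by continuation of $z(t)$. By the lemma, two branches at the same time differ by a constant element of $K_\C$. They have the same radius of convergence, so $z(t)$ continues along every path in $\mathcal D_z$. Continuation along $\gamma$ sends
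\begin{align}\label{cont}
z(t)\mapsto k_\gamma^{-1}z(t),\qquad k(t)\mapsto k(t)k_\gamma .
\end{align}
The elements $k_\gamma(z)$ therefore form a group $\Gamma_z\subset K_\C$, the \emph{monodromy group} of the solution.

\begin{theorem}[Monodromy and first integrals]\label{dense}
Suppose that $G/K$ does not have constant curvature. There is a non-trivial connected semisimple normal subgroup $N\subset K_\C$ with the following properties.
\begin{enumerate}[\rm(i)]
\item For all $z$ in an open set $\Omega\subset V_\C$ that meets $V$, the Zariski closure of $\Gamma_z$ contains $N$.
\item Every first integral that is meromorphic in a ball about $0\in V_\C$ is annihilated by the Lie algebra of $N$.
\end{enumerate}
\end{theorem}

The group $N$ is the whole commutator subgroup of $K_\C$, except on quaternionic projective spaces; see Remark \ref{whichN}.

\section{The $XYZ$ system on spheres}\label{sec-sphere}

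In this section we prove that (a) implies the other statements of Theorem \ref{main}. Here $X\in\mathfrak{so}(n)$, and $A\in\fp=\R^n$ stands for the matrix $\left(\begin{smallmatrix}0&-A^T\\A&0\end{smallmatrix}\right)$. The equations become
\begin{align}\label{sph}
\dot X=\tfrac12(BA^T-AB^T),\qquad \dot A=XA,\qquad \dot B=-XB .
\end{align}
Write $n=2m+\delta$ with $\delta\in\{0,1\}$.

\subsection{Conserved quantities}

From \eqref{sph},
\begin{align*}
X\dot X+\dot XX=-\tfrac12\big(\dot BA^T+\dot AB^T+B\dot A^T+A\dot B^T\big).
\end{align*}
Hence the whole symmetric matrix
\begin{align}\label{S}
S=X^2+\tfrac12(AB^T+BA^T)=X^2+YY^T-ZZ^T
\end{align}
is conserved.

To describe the spectral invariants, write
\begin{align*}
\det(u-X^2)=u^\delta U(u)^2,\qquad U(u)=\prod_{j=1}^m(u-u_j),\qquad D=(u-X^2)^{-1},
\end{align*}
and put
\begin{align*}
P_+=\tfrac12u^\delta U\,A^TDA,\qquad P_-=\tfrac12u^\delta U\,B^TDB,\qquad
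P_0=u^\delta U\,\big(1-\tfrac12A^TDB\big).
\end{align*}
Regard $L$ in \eqref{Lax} as a matrix of size $n+1$. Taking a Schur complement gives
\begin{align*}
\zeta^{\delta-1}\det(\zeta-L)=P_0+\tfrac12(\lambda^2P_++\lambda^{-2}P_-),\qquad u=\zeta^2 .
\end{align*}
So $P_0$ and $P_\pm$ are polynomials in $u$ whose coefficients are polynomial first integrals. Since $S-X^2$ has rank at most two, the polynomial $\chi(u)=\det(u-S)$ satisfies
\begin{align}\label{chi}
u^\delta\chi=P_0^2-P_+P_- .
\end{align}

\begin{lemma}\label{count}
The $n$ non-leading coefficients of $\chi$ are functionally independent. The entries of $S$ and the coefficients of $P_0,P_\pm$ contain exactly $\dim V-m$ independent functions. Together with $u_1,\dots,u_m$, these give local coordinates at a generic point.
\end{lemma}

\begin{proof}
For generic real $X$, let $A^{(j)},B^{(j)}$ be the projections of $A,B$ to the plane $\ker(X^2-u_j)$. If $\delta=1$, let $A^{(0)},B^{(0)}$ be their components along $\ker X$. The $SO(n)$-orbits are labelled locally by $2n$ coordinates, namely
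\begin{align*}
u_j,\qquad |A^{(j)}|^2,\qquad |B^{(j)}|^2,\qquad A^{(j)}\cdot B^{(j)}\qquad(1\le j\le m),
\end{align*}
and also $A^{(0)},B^{(0)}$ if $\delta=1$. Given the $u_j$, the others are recovered locally from the residues of $A^TDA$, $B^TDB$ and $A^TDB$, and so from $P_0,P_\pm$.

If $\delta=0$, these three polynomials have $3m$ non-constant coefficients. If $\delta=1$, they have $3m+3$, subject to \eqref{chi} at $u=0$. In both cases at most $2n-m$ are independent. It follows that exactly $2n-m$ are independent, and that the $u_j$ complete them to coordinates on the orbit space.

When $B=A$ we have $\chi=U\cdot u^\delta U(1-A^TDA)$. The two monic factors range independently over open sets, so $\chi$ ranges over an open set of monic polynomials. This proves the first claim and shows that $S$ generically has simple eigenvalues. By \eqref{chi} those eigenvalues are functions of $P_0,P_\pm$, while the eigenframe of $S$ gives local coordinates along the orbits. The other claims follow.
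\end{proof}

\subsection{Separation of variables and Poisson structure}

Because $S$ is constant, the logarithmic derivative of $\det(u-X^2)$ is $\dot A^TDB+A^TD\dot B=-2A^TXDB$. Taking the residue at $u_j$ gives $\dot u_j=A^{(j)}\cdot XB^{(j)}$, and therefore
\begin{align*}
\dot u_j^2=u_j\big((A^{(j)}\cdot B^{(j)})^2-|A^{(j)}|^2|B^{(j)}|^2\big).
\end{align*}
Set $y_j=\frac12U'(u_j)\,A^{(j)}\cdot XB^{(j)}$. Evaluating \eqref{chi} at $u_j$, we obtain
\begin{align}\label{Dub}
\dot u_j=\frac{2y_j}{U'(u_j)},\qquad y_j^2=u_j^{1-\delta}\chi(u_j).
\end{align}

Write $\chi=u^n+\sum_{l<n}H_lu^l$. By Lemma \ref{count}, we can complete $H_0,\dots,H_{n-1}$ to a family of $\dim V-m$ independent polynomial integrals taken from those listed there. Let $C_i$ denote the members of the family other than $H_0,\dots,H_{m-1}$. The relations
\begin{align}\label{sep}
\chi(u_j)=u_j^{\delta-1}y_j^2,\qquad j=1,\dots,m,
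\end{align}
form a Vandermonde system for $H_0,\dots,H_{m-1}$. Hence $(u_j,y_j,C_i)$ are local coordinates. Define a Poisson bracket by
\begin{align}\label{PB}
\{u_j,y_j\}=u_j^{1-\delta},
\end{align}
with all other pairs of coordinates commuting. Each $y_j$ is rational in $z$ and $u_j$, and \eqref{PB} does not depend on the numbering of the $u_j$. So the bracket is rational on $V$. It has rank $2m$, and the $C_i$ are Casimirs.

Involution follows by St\"ackel's argument. By \eqref{sep}, the one-form $\sum_{l<m}u_j^l\,dH_l$ is a combination of $du_j$, $dy_j$ and the $dC_i$. The Poisson tensor therefore vanishes on any two of these $m$ forms, and so $H_0,\dots,H_{m-1}$ commute. Lagrange interpolation in \eqref{sep} gives $\{u_j,H_{m-1}\}=2y_j/U'(u_j)$. Thus the Hamiltonian field of $H_{m-1}$ agrees with \eqref{sph} on all the coordinates of Lemma \ref{count}. This proves (b), and (b) implies (c).

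\subsection{The general solution}

The identities above are algebraic, so they hold for generic $z\in V_\C$. For such $z$ the curve $y^2=u^{1-\delta}\chi(u)$ is hyperelliptic of genus $m$, with a branch point at infinity. By \eqref{Dub},
\begin{align*}
\sum_{j=1}^m\frac{u_j^{l-1}\dot u_j}{2y_j}=
\begin{cases}0,&1\le l<m,\\ 1,&l=m.\end{cases}
\end{align*}
So the Abel image of the divisor $\sum_j(u_j,y_j)$ moves linearly in $t$.

Use an orthonormal eigenbasis of the constant matrix $S$, with eigenvalues $s_1,\dots,s_n$. Inverting the rank two perturbation in \eqref{S} gives $A^T(u-S)^{-1}A=2P_+U/\chi$, and likewise for $B$ with $P_-$. The residues at $s_i$ are
\begin{align}\label{AB}
A_i^2=\frac{2P_+(s_i)}{\chi'(s_i)}\prod_{j}(s_i-u_j),\qquad
B_i^2=\frac{2P_-(s_i)}{\chi'(s_i)}\prod_{j}(s_i-u_j).
\end{align}
Computing $[S,X]$ from \eqref{sph} and \eqref{S} gives
\begin{align}\label{Xsol}
2(s_i-s_l)X_{il}=A_i\dot B_l+\dot B_iA_l-\dot A_iB_l-B_i\dot A_l .
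\end{align}

We now use a classical formula \cite[Chapter IIIa, \S5]{Mu}. If $s_i$ is a finite branch point, then $\prod_j(s_i-u_j)$ is a constant times the square of a quotient of two theta functions with half-integer characteristics, evaluated at the Abel image of the divisor. By \eqref{AB}, $A_i$ and $B_i$ are constant multiples of this quotient, and \eqref{Xsol} then gives $X$.

The generic solution is thus meromorphic on $\C$, which proves (e). It also gives $\Phi_\gamma(z)=z$ for generic $z$, and by continuity wherever $\Phi_\gamma$ is defined. This proves (d).

\begin{remark}[Relation to the Neumann system]
Equations \eqref{sph} and \eqref{S} give $\ddot A=SA-(A\cdot B)A$, with $|A|$ constant, and the same equation for $B$. Both vectors are therefore solutions of the Neumann system. The separation above is modelled on the classical treatment of that system in \cite{Mu}.
\end{remark}

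\subsection{Example: the system on $SO(4)/SO(3)$}

For $n=3$ we regard $X$ as a vector, so that $S=XX^T+YY^T-ZZ^T-|X|^2I$. Lemma \ref{count} gives eight independent integrals on $\R^9$, where \cite{AHI} lists five. Their level sets are compact, so the generic orbit is periodic. This agrees with the numerical orbits in \cite{AHI} and the elliptic solutions in \cite{BRR}.

\begin{remark}[On the choice of bracket]
The Liouville argument in \cite{AHI} uses the linear bracket whose non-zero entries are $\{X_i,Y_j\}=-\epsilon_{ijl}Z_l$ and $\{Z_i,Y_j\}=-\epsilon_{ijl}X_l$. On $\R^9$ this does not satisfy the Jacobi identity: the cyclic sum of $\{\{X_1,Y_1\},Y_2\}$ equals $-X_2$. The bracket \eqref{PB} can take its place.
\end{remark}

\section{The $XYZ$ system on the other symmetric spaces}\label{sec-non}

We now prove Theorem \ref{dense}, and show that (c), (d) and (e) fail when the curvature is not constant. Since (b) implies (c), this will complete the proof of Theorem \ref{main}.

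\subsection{Odd roots}

Let $\ft\subset\fk$ be a maximal abelian subalgebra, and let $\mu$ be a weight of $\ft$ on $\fp_\C$ of maximal length. Choose $e\neq0$ in the weight space $\fp_\mu$, and let $f$ be a non-zero multiple of its conjugate $\bar e$. For $e'\in\fp_\mu$ we have $[e',f]\in\ft_\C$ and
\begin{align}\label{dual}
\langle[e',f],c\rangle=\mu(c)\langle e',f\rangle\qquad(c\in\ft_\C).
\end{align}
Since $\langle e,\bar e\rangle\ne0$, we can scale $f$ so that $h=[e,f]$ satisfies $\beta(h)=2(\beta,\mu)/(\mu,\mu)$ for every weight $\beta$. Then $(e,h,f)$ is an $\mathfrak{sl}_2$-triple, and it commutes with $\mathfrak c=\ker\mu\subset\ft_\C$.

Call a root $\alpha$ of $\fk_\C$ \emph{odd} if $\alpha(h)$ is odd. Let $E_\alpha$ be a root vector, and let $\fk^\odd$ be the span of the $E_\alpha$ with $\alpha$ odd.

\begin{lemma}\label{roots}
The only possible odd eigenvalues of $\ad h$ on $\fg_\C$ are $\pm1$. If there are no odd roots, then $G/K$ has constant curvature.
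\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, a weight $\beta$ of $\fp_\C$ has $|\beta(h)|\le2$, with equality only for $\beta=\pm\mu$. If $j>0$ is odd, then $(\ad f)^j$ maps the $j$-eigenspace of $\ad h$ bijectively to the $(-j)$-eigenspace, and exchanges their $\fk$ and $\fp$ parts. This proves the first claim.

Suppose there are no odd roots. By the same bijection there are no odd eigenvalues at all. By \eqref{dual}, $\ad f$ embeds $\fp_\mu$ in $\C h$. Hence
\begin{align*}
\fp_\C=\C e\oplus\C f\oplus\fp',\qquad [h,\fp']=0 .
\end{align*}
A vector of eigenvalue $4$ would lie in $\fk_\C$, and so in $[e,\C e]=0$. Thus $\ad h$ has only the eigenvalues $0,\pm2$.

Let $y\in\fp'$ commute with $e$ and $f$. If $\xi\in\fk_\C$ has eigenvalue $2$, then $[y,\xi]\in\C e$ and $\langle[y,\xi],f\rangle=0$, so $[y,\xi]=0$. The same holds for eigenvalue $-2$. The $(\pm2)$-eigenspaces generate a subalgebra which is an ideal stable under the involution, and hence is $\fg_\C$. So $y$ is central, and $y=0$.

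Finally, let $v=e+\bar e\in\fp$. It is conjugate to a multiple of $h$, so $(\ad v)^2$ has exactly one non-zero eigenvalue. This operator preserves $\C e\oplus\C f$ and its orthogonal complement $\fp'$. An element of its kernel in $\fp'$ commutes with $v$ and $h$, hence with $e$ and $f$, and so vanishes. The centraliser of $v$ in $\fp$ is therefore $\R v$. So $G/K$ has rank one, and $K$ is transitive on the lines of $\fp$. As the Jacobi operator $-(\ad v)^2$ is scalar on $v^\perp$, the curvature is constant.
\end{proof}

From now on the curvature is not constant, so $\fk^\odd\neq0$. Let $\fn$ be the subalgebra generated by $\fk^\odd$. The even eigenspaces of $\ad h$ in $\fk_\C$ preserve $\fk^\odd$, so $\fn$ is an ideal of $\fk_\C$. It lies in $[\fk_\C,\fk_\C]$ and is therefore semisimple. We define $N$ to be the corresponding connected subgroup.

\subsection{Elliptic solutions and their variations}

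The subspace $V_0\subset V_\C$ of points
\begin{align*}
X=xh+c,\qquad A=ae+pf,\qquad B=qe+bf,\qquad c\in\mathfrak c,
\end{align*}
is invariant under \eqref{XAB}. On it $c$ is constant, and
\begin{align}\label{scalar}
\dot x=\tfrac12(ab-pq),\quad \dot a=2xa,\quad \dot b=2xb,\quad \dot p=-2xp,\quad \dot q=-2xq .
\end{align}
The quantities $b/a$, $ap$, $aq$, $\kappa=abpq$ and $\eta=4x^2-ab-pq$ are conserved. Hence
\begin{align*}
\dot a^2=c_1a^4+\eta a^2+c_2,\qquad c_1=b/a,\quad c_2=a^2pq,\quad c_1c_2=\kappa .
\end{align*}
Call $z_0\in V_0$ \emph{regular} if $\kappa(\eta^2-4\kappa)\ne0$. Then $a(t)$ is a non-constant elliptic function with simple zeros and poles, and it is odd about each zero. The domain $\mathcal D=\mathcal D_{z_0}$ is the complement of these zeros and poles. The function $x=\dot a/(2a)$ has residue $\frac12$ at the zeros and $-\frac12$ at the poles.

For $\nu\in\C$, let $\mathcal R_\nu$ be the two dimensional space of solutions of
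\begin{align}\label{R}
\ddot R+2x\dot R=(\nu^2+2\nu x+pq)R .
\end{align}
When $p\neq0$, this equation is equivalent to the system
\begin{align}\label{RQ}
\dot R=\nu R+\tfrac12pQ,\qquad \dot Q=2qR-\nu Q .
\end{align}

\begin{lemma}\label{poles}
If $z_0$ is regular, every $R\in\mathcal R_\nu$ is meromorphic on $\C$. Its only possible poles are simple poles at the zeros of $a$.
\end{lemma}

\begin{proof}
Since $p$ and $q$ are multiples of $1/a$, the system \eqref{RQ} is regular away from the zeros of $a$. Let $\tau$ be the time measured from such a zero. Then
\begin{align*}
2x=\tau^{-1}+x_1\tau+O(\tau^3),\qquad pq=ab-2\dot x=\tau^{-2}-x_1+O(\tau^2).
\end{align*}
So \eqref{R} has a regular singularity with exponents $\pm1$. For $R=\tau^{-1}-\nu$, both sides of \eqref{R} equal $\tau^{-3}-x_1\tau^{-1}+O(1)$. The only resonance occurs at order $\tau^{-1}$, so no logarithm arises.
\end{proof}

The element $\sigma=\exp(\pi i h)\in K_\C$ is an involution fixing $V_0$ pointwise. Let $V^\odd\subset V_\C$ be its $(-1)$-eigenspace. For an odd root $\alpha$, put $\nu_\alpha=-\alpha(h)\alpha(c)$, so that $\nu_{-\alpha}=\nu_\alpha$.

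\begin{lemma}\label{var}
Let $z_0$ be regular, $\alpha$ odd and $R\in\mathcal R_{\nu_\alpha}$. The linearisation of \eqref{XAB} along $z_0(t)$ has a $V^\odd$-valued solution
\begin{align}\label{w}
w(t)=\varphi(t)\,[E_\alpha,z_0(t)]+a^{-1/2}W(t),\qquad \dot\varphi=a^{-1/2}R,
\end{align}
where $W$ is meromorphic on $\C$.
\end{lemma}

\begin{proof}
First let $\alpha(h)=-1$. Write $\nu=\alpha(c)$, $E=E_\alpha$ and $E'=[e,E]$. By Lemma \ref{roots}, $[f,E]=[e,E']=0$ and $[f,E']=E$. For $w=(w_1E,w_2E',w_3E')$ the linearised equations are
\begin{align*}
\dot w_1=\tfrac12(pw_3-bw_2),\qquad \dot w_2=(x+\nu)w_2-aw_1,\qquad \dot w_3=qw_1-(x+\nu)w_3 .
\end{align*}
One solution is $[E,z_0(t)]$, with components $(x-\nu,-a,-q)$. Substitute
\begin{align*}
(w_1,w_2,w_3)=\varphi\,(x-\nu,-a,-q)+a^{-1/2}(R,0,Q).
\end{align*}
The second equation becomes $\dot\varphi=a^{-1/2}R$, and the other two become \eqref{RQ}. Lemma \ref{poles} shows that $R$ and $Q$ are meromorphic.

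For $\alpha(h)=1$, apply the symmetry $(X,A,B)\mapsto(-X,B,A)$ of \eqref{XAB} and use the triple $(f,-h,e)$. This replaces $(x,a,b,p,q,c)$ by $(x,b,a,q,p,-c)$. Since $b/a$ is constant, the claim follows from the first case.
\end{proof}

\subsection{Periods}

Call a loop in $\mathcal D$ \emph{even} if $a^{1/2}$ returns to its initial value along it. The next lemma is the main step. It shows that the primitives $\varphi$ in \eqref{w} have independent periods whenever the functions $R$ are independent.

\begin{lemma}\label{periods}
Let $z_0$ be regular, and let $R\ne0$ belong to a finite sum $\mathcal R$ of spaces $\mathcal R_\nu$. Then $\int_\gamma a^{-1/2}R\,dt\ne0$ for some even loop $\gamma$.
\end{lemma}

\begin{proof}
Suppose that all these periods vanish. Then $a^{-1/2}R$ has a primitive on the double cover of $\mathcal D$ defined by $a^{1/2}$. Its anti-invariant part under the deck transformation is again a primitive, and has the form $a^{-1/2}\Psi$ with $\Psi$ holomorphic on $\mathcal D$. Since $\Psi$ grows at most like a power at each puncture, it is meromorphic on $\C$. Differentiating gives
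\begin{align}\label{Psi}
R=\dot\Psi-x\Psi .
\end{align}

Let $\mathcal E\subset\mathcal R$ consist of all elements of the form \eqref{Psi} with $\Psi\in\mathcal M(\C)$. This space is non-zero, finite dimensional and invariant under translation by the period lattice of $a$. It therefore contains a common eigenvector of the translations, which we again call $R$. The corresponding $\Psi$ is unique, because the solution $a^{1/2}$ of $\dot\Psi=x\Psi$ is not meromorphic. Hence $\Psi$ is also an eigenvector, and $\dot\Psi/\Psi$ is elliptic.

Suppose that $\Psi$ has order $j$ at a zero or pole of $a$. The residue of $x$ there is $\pm\frac12\neq j$, so $R$ has order exactly $j-1$. By Lemma \ref{poles}, $j\ge0$ at the zeros of $a$ and $j\ge1$ at its poles. Also, $\Psi$ has no pole in $\mathcal D$, since this would give a pole of $R$. So $\Psi$ is entire and has zeros. The residues of the elliptic function $\dot\Psi/\Psi$ in a period cell then have positive sum, which is impossible.
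\end{proof}

\begin{lemma}\label{indep}
There is a regular $z_0\in V_0\cap V$ for which one can choose linearly independent functions $R_\alpha\in\mathcal R_{\nu_\alpha}$, one for each odd root.
\end{lemma}

\begin{proof}
For each pair $\pm\alpha$ of odd roots, let $R_\alpha$ and $R_{-\alpha}$ be the elements of $\mathcal R_{\nu_\alpha}$ with Cauchy data $(1,0)$ and $(0,1)$ at $t=0$. By \eqref{scalar} and \eqref{R}, the Wronskian of all these functions at $t=0$ is a polynomial in $z_0\in V_0$. We show that it is not the zero polynomial.

Distinct roots with $\alpha(h)=-1$ have distinct restrictions to $\mathfrak c$. So we can choose $c\in\mathfrak c\cap i\ft$ such that the $\nu_\alpha$ are real, and distinct for distinct pairs. Take the solution
\begin{align*}
x=-\tfrac12\cot t,\qquad a=b=1/\sin t,\qquad p=q=0
\end{align*}
of \eqref{scalar}. Substitution shows that $\mathcal R_\nu$ is then spanned by
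\begin{align*}
\exp(\nu t)\qquad\text{and}\qquad \exp(-\nu t)(\cos t+2\nu\sin t).
\end{align*}
For distinct real $\nu$ all these functions are linearly independent. After a generic shift of the time origin, the Wronskian is therefore non-zero.

Finally, $V_0$ is stable under complex conjugation, so its real points are Zariski dense. Choose one at which both the Wronskian and $\kappa(\eta^2-4\kappa)$ are non-zero.
\end{proof}

Fix such a $z_0$. For an even loop $\gamma$ we have $\int_\gamma x\,dt\in2\pi i\mathbb Z$, so $k_\gamma(z_0)=\exp(h\int_\gamma x\,dt)=1$. Define a linear map $\xi_\gamma:V_\C\to\fk_\C$ by
\begin{align}\label{xi}
k_\gamma(z_0+\varepsilon w)=\exp\big(\varepsilon\,\xi_\gamma(w)+O(\varepsilon^2)\big).
\end{align}

\begin{lemma}\label{span}
There are $w\in V^\odd\cap V$ and even loops $\gamma_1,\dots,\gamma_r$ such that the elements $\xi_j=\xi_{\gamma_j}(w)$ form a basis of $\fk^\odd$.
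\end{lemma}

\begin{proof}
Since $k_\gamma(\sigma z)=\sigma k_\gamma(z)\sigma^{-1}$, the map $\xi_\gamma$ sends $V^\odd$ to $\fk^\odd$. Let $w$ be the initial value of the sum of the solutions \eqref{w} built from all the $R_\alpha$. Put $\pi_\alpha(\gamma)=\int_\gamma a^{-1/2}R_\alpha\,dt$. Computing the derivative of $\Phi_\gamma$ at $z_0$ by Lemma \ref{mono} and by Lemma \ref{var}, we find
\begin{align*}
w-[\xi_\gamma(w),z_0]=w+\sum_\alpha\pi_\alpha(\gamma)[E_\alpha,z_0].
\end{align*}
On $\fk^\odd$ the operator $(\ad A)^2$ is multiplication by $ap\ne0$. Therefore
\begin{align*}
\xi_\gamma(w)=-\sum_\alpha\pi_\alpha(\gamma)E_\alpha .
\end{align*}

If these vectors did not span $\fk^\odd$, then $a^{-1/2}R\,dt$ would have zero period on every even loop for some non-trivial combination $R$ of the $R_\alpha$. This contradicts Lemmas \ref{periods} and \ref{indep}. So we can choose loops for which the $\xi_{\gamma_j}(w)$ form a basis. For fixed loops this is a Zariski open condition on $w\in V^\odd$. As $V^\odd$ is stable under conjugation, $w$ may be taken real.
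\end{proof}

\subsection{Proof of Theorem \ref{dense}}

(i) We pass from Lie algebra generators to group elements near the identity, an idea that goes back to Kuranishi \cite{Ku}. Take $\varepsilon>0$ small, and then a small connected neighbourhood $\Omega$ of the real point $z_0+\varepsilon w$. For $z\in\Omega$ put $k_j=k_{\gamma_j}(z)$ and $\ell_j=\log k_j$. By \eqref{xi}, we can make $\ell_j$ as small, and $\ell_j/\varepsilon$ as close to $\xi_j$, as we wish.

We first show that the complex Lie algebra $\mathfrak l$ generated by the $\ell_j$ contains $\fn$. Write $\fk_\C=\fn\oplus\fn'$ as a sum of ideals. Since the $\xi_j$ generate $\fn$, the algebra $\mathfrak l$ contains the graph of a linear map $T:\fn\to\fn'$ of small norm. Fix a basis of $\fn$ consisting of brackets $[v_i,v_i']$. Then $\mathfrak l$ contains each $[v_i,v_i']+[Tv_i,Tv_i']$. So it contains the graph of a map of norm at most $C\|T\|^2$, where $C$ is independent of $T$. Iterating and passing to the limit gives $\fn\subset\mathfrak l$.

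Let $\mathfrak s$ be the Lie algebra of the Zariski closure of $\Gamma_z$. It is stable under $\operatorname{Ad}k_j$, hence under $\ad\ell_j$ by the logarithm series, and hence under $\fn$. If $\fn_1$ is a simple ideal of $\fn$, then $[\fn_1,\mathfrak s]$ is an ideal of $\fn_1$ contained in $\mathfrak s$. It suffices to show that this ideal is non-zero.

If it were zero, $\Gamma_z$ would act on $\fn_1$ through a finite group. By Jordan's theorem, a finite linear group has an abelian normal subgroup whose index is bounded in terms of the dimension. So the $k_j^J$ would commute on $\fn_1$, for an integer $J\ge1$ depending only on $\dim\fg$. For $\varepsilon$ small in terms of $J$, their logarithms $J\ad\ell_j$ would also commute on $\fn_1$. This contradicts $\fn_1\subset\mathfrak l$. Hence $\fn\subset\mathfrak s$.

(ii) First let $F=P/Q$ be a rational first integral, and take $z\in\Omega$ with $Q(z)\ne0$. The polynomial $P-F(z)Q$ vanishes on the solution through $z$ and on all its continuations. It therefore vanishes on $\Gamma_zz$, and by (i) on $Nz$. So $\fn$ annihilates $F$ on an open set, and hence everywhere.

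If $F$ is meromorphic near $0$, expand $F(\rho z)=\sum_j\rho^jF_j(z)$ as a Laurent series in $\rho$. The $F_j$ are rational. They are first integrals because \eqref{XAB} is homogeneous. Each is annihilated by $\fn$, and so is $F$. \qed

\subsection{End of the proof of Theorem \ref{main}}

{\bf Failure of (d).} Suppose that $X\in\ft_\C$ is regular in $\fk_\C$ and that $A$ has a non-zero component in every weight space. Then the stabiliser of $z$ in $\fk_\C$ is zero, because $\fk$ acts faithfully on $\fp$. This property is Zariski open. We may thus shrink $\Omega$ so that it still meets $V$ and all its points have finite stabiliser in $K_\C$. For $z\in\Omega$ the group $\Gamma_z$ is infinite, so the solution has infinitely many branches.

{\bf Failure of (e).} Let $z\in\Omega$. By \eqref{cont}, the function $\tilde z(t)=k(t)z(t)$ is single-valued on $\mathcal D_z$. Equation \eqref{frame} becomes
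\begin{align*}
\dot k=\tilde Xk ,
\end{align*}
a linear system over $\mathcal M(\mathcal D_z)$ with monodromy group $\Gamma_z$. Its differential Galois group is algebraic and contains $\Gamma_z$, so it contains $N$.

Suppose that $z(t)$ is expressible by quadratures. The equation $kz(t)=\tilde z(t)$ has only finitely many solutions $k\in K_\C$, so $k(t)$ is algebraic over the field generated by $z(t)$ and $\mathcal M(\mathcal D_z)$. The entries of $k$ then lie in a Liouvillian extension of $\mathcal M(\mathcal D_z)$. By Kolchin's theorem \cite[Theorem 1.43]{vdPS}, this forces the identity component of the Galois group to be solvable. But that component contains the semisimple group $N$.

{\bf Failure of (c).} We use the theorem of Ayoul and Zung \cite[Theorem 1]{AZ}, which extends \cite{MRS}. It states that if a holomorphic vector field is meromorphically integrable, then along any non-stationary solution the variational equation of every order has a differential Galois group with abelian identity component.

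Suppose that (c) holds. The scaling $z(t)\mapsto\rho z(\rho t)$ preserves \eqref{XAB}, so we may assume that the ball contains the closed curves $z_0(\gamma_j)$. The Galois group of order two contains the monodromy, which is given by the $2$-jets of the maps $\Phi_{\gamma_j}$ at $z_0$. Hence, for some integer $J\ge1$, the $2$-jets of the maps $\Phi_{\gamma_j}^J$ commute.

On the other hand, put $z=z_0+\varepsilon w$ and $k_j=k_{\gamma_j}(z)$. Each $\Phi_\gamma$ commutes with $K_\C$, so Lemma \ref{mono} and \eqref{xi} give
\begin{align*}
\Phi_{\gamma_i}^J\Phi_{\gamma_j}^J(z)-\Phi_{\gamma_j}^J\Phi_{\gamma_i}^J(z)
&=\big(k_j^{-J}k_i^{-J}-k_i^{-J}k_j^{-J}\big)z\\
&=\varepsilon^2J^2\big[[\xi_j,\xi_i],z_0\big]+O(\varepsilon^3).
\end{align*}
By Lemma \ref{span}, $[\fk^\odd,\fk^\odd]$ must therefore annihilate $z_0$. However, for an odd root $\alpha$ the element $t_\alpha=[E_\alpha,E_{-\alpha}]$ has $\mu(t_\alpha)\ne0$, since $(\alpha,\mu)\neq0$. Thus $[t_\alpha,A]=\mu(t_\alpha)(ae-pf)\ne0$, a contradiction. \qed

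\begin{remark}[The group $N$]\label{whichN}
If $[\fk,\fk]$ is simple, then $N=[K_\C,K_\C]$. The other cases can be read from Cartan's list \cite{He}.

For complex Grassmannians and the types EII, EVI, EIX, FI and G, the weight $\mu$ is a long root of $\fg_\C$. Each simple ideal of $\fk$ has a root that is not orthogonal to $\mu$, and such a root is odd.

For real Grassmannians of rank at least two and for quaternionic Grassmannians, $\mu=\epsilon_1+\epsilon_1'$ in standard coordinates for the two factors of $\fk$. The roots $\epsilon_1\pm\epsilon_2$ and $\epsilon_1$ are odd whenever they occur, and likewise for the second factor. This misses only a factor $\mathfrak{sp}(1)$.

Thus $N=[K_\C,K_\C]$ except for $\mathbb HP^n$, $n\ge2$, where $\fn=\mathfrak{sp}(n)_\C$.
\end{remark}

\subsection{Example: Nahm's equations}

Let $\mathfrak u$ be a compact simple Lie algebra. Take $\fg=\mathfrak u\oplus\mathfrak u$, with $\fk$ the diagonal and $\fp$ the antidiagonal. Then \eqref{XYZ} holds with $X,Y,Z\in\mathfrak u$, which is the Nahm--Schmid system. The substitution $(T_1,T_2,T_3)=(iX,iY,-Z)$ turns its complexification into Nahm's equations
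\begin{align}\label{Nahm}
\dot T_1=[T_2,T_3],\qquad \dot T_2=[T_3,T_1],\qquad \dot T_3=[T_1,T_2].
\end{align}

\begin{corollary}
Let $\mathfrak u\not\cong\mathfrak{su}(2)$. The following hold both for \eqref{Nahm} and for the Nahm--Schmid system on $\mathfrak u^3$.
\begin{enumerate}[\rm(i)]
\item The system is not meromorphically integrable in any ball about the origin.
\item Every first integral that is meromorphic near the origin is invariant under simultaneous conjugation.
\item For a non-empty open set of initial data in $\mathfrak u^3$, the monodromy group is Zariski dense in the adjoint group of $\mathfrak u_\C$, and the solution is not expressible by quadratures.
\end{enumerate}
\end{corollary}

\begin{proof}
The symmetric space has rank at least two and $\fk$ is simple, so the theorems apply with $N=K_\C$. It remains to see that $\Omega$ can be chosen to meet the real form belonging to \eqref{Nahm}. Its conjugation is $(X,Y,Z)\mapsto(-\bar X,-\bar Y,\bar Z)$. This preserves $V_0$ and $V^\odd$, which is all that was used in Lemmas \ref{indep} and \ref{span}.
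\end{proof}

In particular, for matrices of size at least three, the gauge transformation left undetermined in \cite{ES,BE} has no general expression by theta functions, algebraic operations and quadratures.

\section{Conclusions}

The nine dimensional system of \cite{AHI} belongs to a family of integrable systems, one for each sphere $S^n$, with general solutions of genus $\lfloor n/2\rfloor$. No other irreducible symmetric space of compact type gives an integrable $XYZ$ system, although all have a Lax pair. The two cases are separated by the existence of an odd root. Such a root produces square root branch points, and the periods between them generate a non-solvable monodromy group.

These results concern the full phase space, and leave intact the known integrability modulo $K$. The obstruction to quadratures is proved on an open set of initial data, so it does not settle special families such as Nahm data with monopole boundary conditions. We have also not determined whether the factor $Sp(1)$ on $\mathbb HP^n$ carries additional integrals.

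\end{document}
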